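# Vibrational Spectrum of Mean-Field Jammed Packings: Derivation of the Laguerre Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest vibrational frequencies of a jammed packing with $N$ degrees of freedom and $M=N+1$ contacts have been compared numerically to the Laguerre orthogonal ensemble of index $M-N=1$. Here we derive the ensemble from a model of spheres and find that its index is 2. We consider $n$ spheres in $d$ dimensions with Mari–Kurchan random shifts, giving all jammed states equal weight. For every $n$ and $d$, the compatibility matrix is exactly a sparse random matrix biased by a determinant. We prove that for $d\gg\log n$ the lowest frequencies converge jointly to the Laguerre hard edge of index 2, and that every sphere moves with the same amplitude in the lowest modes. In any fixed dimension, a bound on the distribution of the lowest frequency excludes index 1. We also include the prestress in weakly compressed isostatic packings, and obtain the limiting law of the frequencies as a function of the compression.

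## I. Introduction

A collection of frictionless spheres becomes rigid when it is compressed to the jamming point, or Point J. It then has just enough contacts to hold it in place, and its density of vibrational states stays finite down to zero frequency [1]. The dynamical matrix has the form $A^TA$, where the compatibility matrix $A$ maps displacements to changes in the contact lengths. Since $A$ is disordered and almost square, it is tempting to replace it by a Gaussian random matrix [2].

Narayan and Mathur [3] pointed out that this replacement should be tested on the correlations between the lowest frequencies, which can be universal even when the density of states is not. They found that simulations of two-dimensional packings agree with the Laguerre orthogonal ensemble for $M=N+1$, and disagree with the Gaussian orthogonal ensemble (GOE). The Laguerre ensemble was an assumption in their work, and its index was fixed by counting contacts.

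Analytical work has concentrated on the density of states. The Marchenko–Pastur law has been obtained for the perceptron [4] and for sparse networks of randomly oriented springs in high dimensions [5–7], and prestress has been included [8]. These results do not resolve individual frequencies, and they treat the contacts as independent. Universality of the smallest singular values is known for matrices with independent entries [9], including sparse ones [10]. It does not apply to a packing, whose contacts are selected by the requirement that they jam.

In this paper we start from the jammed states of a mean-field model of spheres [11], and prove that their lowest frequencies have Laguerre statistics in high dimensions. To our knowledge this has not been shown before for any model of spheres. The derivation also corrects the ensemble: selecting jammed states introduces a Jacobian, which raises the index from 1 to 2.

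Several ingredients come from earlier work. For a single sphere among fixed obstacles, the Jacobian is the volume factor in Miles's law for Poisson–Delaunay simplices [12], and jammed states of that system have been studied through the Delaunay tessellation [13]. We use Wendel's sign-reversal argument [14], the relation between random determinants and zonoids [15,16], and the sampling method of Tao and Vu [9]. The main new step is to control the modes of the sparse, biased matrix by convexity.

Section II defines the model and obtains its exact ensemble. Section III gives the limiting statistics and compares them with those of Ref. [3]. Section IV treats compressed packings. The longer proofs are in the Appendices.

## II. Laguerre ensembles

The singular values of an $(N+\nu)\times N$ matrix of independent standard Gaussians have the density

$$p_\nu(\{\omega\})\propto\prod_{i<j}|\omega_i^2-\omega_j^2|\prod_i\omega_i^{\nu}e^{-\omega_i^2/2}.\tag{1}$$

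We call $\nu$ the index. As $N\to\infty$, the smallest of the numbers $2\sqrt N\omega_k$ converge jointly in distribution [17,18]. The limit is the *hard edge of index $\nu$*.

Now consider $n\ge2$ spheres in $d\ge2$ dimensions. Fixing the center of mass leaves a configuration space $\mathcal H$ of dimension $N=d(n-1)$. For a pair $e=(i,j)$ and $v\in\mathcal H$, we write $v_e=v_i-v_j$.

In the model of Mari and Kurchan [11], sphere $i$ sees sphere $j$ displaced by a random shift that belongs to the pair. We use the version in which the periodic images are randomized as well. Each pair has its own independent Poisson process of shifts $z\in\mathbb R^d$, with density $\rho$, and the distances in a configuration $r$ are $|r_e-z|$. For $n=2$ this is the random Lorentz gas.

The smallest of these distances, $D(r)$, is the largest diameter that the spheres can have at $r$. A *jammed state* is a strict local maximum of $D(r)$, so that it has no rattlers. Its contacts have pairs $e_k$ and unit directions $g_k=(r_{e_k}-z_k)/D$, and

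$$(Av)_k=g_k\cdot v_{e_k}.$$

With unit masses and stiffnesses, the frequencies $\omega_1\le\omega_2\le\cdots$ at Point J are the singular values of $A$.

We use the Edwards measure, which gives all jammed states equal weight. The probability of a property is the mean number of states that have it, per unit volume of $\mathcal H$, divided by the mean number of all states. The shifts are ergodic under translations of $\mathcal H$, so this is also the fraction of such states in one infinite sample.

Since distances are convex functions of $r$, a state is jammed exactly when no $v\ne0$ has $Av\ge0$. By Stiemke's lemma, this means that $A$ has rank $N$ and that $A^Tf=0$ for some forces $f_k>0$. The matrix $(A,\mathbf 1)$, with a column of ones appended, then has rank $N+1$. Thus some $N+1$ of the contacts determine $(r,D)$ as an isolated solution of their contact equations. There are only countably many such solutions, and with probability one no other shift lies at distance exactly $D$ from any of them. Hence $M=N+1$.

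To count the states, label the contacts $k=0,\dots,N$ and put $z_k=r_{e_k}-Dg_k$. Resolve each $dz_k$ along and across $g_k$. The Jacobian from $(r,D,g_0,\dots,g_N)$ to $(z_0,\dots,z_N)$ is then block triangular, and equals $D^{(N+1)(d-1)}|\det(A,\mathbf 1)|$. By the Mecke formula [19], the mean number of states with given pairs is proportional to

$$D^{(N+1)(d-1)}e^{-\rho\binom n2\kappa_dD^d}\,|\det(A,\mathbf 1)|\;1[A\text{ jammed}]\;dr\,dD\prod_kdg_k.\tag{2}$$

Here $\kappa_d$ is the volume of the unit ball, and the exponential is the probability that nothing overlaps. In particular, $A$ is independent of $D$, so our results at Point J hold at each jamming density separately.

Let $A^{(k)}$ be $A$ without row $k$. The numbers $(-1)^k\det A^{(k)}$ form a null vector of $A^T$. Hence $A$ is jammed exactly when they are all nonzero and of one sign, and in that case $|\det(A,\mathbf 1)|$ equals

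$$W=\sum_k|\det A^{(k)}|.\tag{3}$$

Let $\mathcal C$ be the event that all these minors are nonzero. It can occur: place $d$ contacts on each link of a path through the spheres, and one more between its ends. On $\mathcal C$, exactly two of the $2^{N+1}$ ways of reversing the directions $g_k$ give a jammed matrix. Such reversals change neither $W$ nor $A^TA$. The Edwards average of any function $F$ of $A^TA$ is therefore

$$\frac{\langle F\,W1_{\mathcal C}\rangle}{\langle W1_{\mathcal C}\rangle},\tag{4}$$

where $\langle\cdot\rangle$ denotes an average over independent rows with uniformly random pairs and directions. By symmetry, all the terms of $W$ contribute equally, so we may keep only $k=0$.

It is convenient to rescale the rows. Let $\mu$ be the law of the vector $a\in\mathcal H$ defined by

$$a\cdot v=\sqrt{N/2}\;g\cdot v_e,\tag{5}$$

with $e$ and $g$ uniform. Since $\sum_e|v_e|^2=n|v|^2$, we have $\langle(a\cdot v)^2\rangle=|v|^2$. Let $\mathbf P$ be the law under which $a_1,\dots,a_N$ have density proportional to $|\det(a_1,\dots,a_N)|$ relative to $\mu^N$, while $a_0$ is independent with law $\mu$. We have proved the following.

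**Proposition 1.** *For all $n,d\ge2$, the matrix $(N/2)A^TA$ in the Edwards measure has the law of $\sum_{k=0}^Na_ka_k^T$ under $\mathbf P$, conditioned on $\mathcal C$.*

If $\mu$ were Gaussian, the factor $|\det|=\prod\omega_i$ would raise the index of the square matrix from 0 to 1, and the row $a_0$ would raise it to 2. The actual rows are sparse, but the extra power of the frequency survives at every size.

**Proposition 2.** *For fixed $n,d\ge2$ and $\epsilon<1/2$, the Edwards measure satisfies*

$$\mathrm{Prob}(\omega_1\le\epsilon)\le C_{n,d}\,\epsilon^3\,[\log(1/\epsilon)]^{n-2}.\tag{6}$$

The proof is in Appendix A. For index 1 this probability would be of order $\epsilon^2$. The bound comes from a count of all the states, so it also bounds the probability that *any* jammed state in a given bounded region of $\mathcal H$ has $\omega_1\le\epsilon$. It therefore holds for every preparation protocol confined to that region, with a constant that depends on the region.

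## III. Correlations

By the *high-dimensional limit* we mean $d\to\infty$ with $(\log n)/d\to0$. The number of spheres may be fixed, or it may grow faster than any power of $d$. In the latter case each sphere touches about $2d\ll n$ others, and $A$ is very sparse. Our main result is as follows.

**Theorem 1.** *In the high-dimensional limit, under the Edwards measure, the following hold for each fixed $k$.*

*(a) The scaled frequencies*

$$x_j=\sqrt2\,N\omega_j,\qquad j=1,\dots,k,\tag{7}$$

*converge jointly in distribution to the first $k$ points of the hard edge of index 2.*

*(b) The normalized $k$th mode $v$ satisfies $\max_i\big|\,n|v_i|^2-1\big|\to0$ in probability.*

The proof is in Appendices B and C, and its plan is as follows. Removing a few contacts creates a few zero modes, and the lowest frequencies are determined by how the removed rows act on these modes. For large $d$, the number $g\cdot v_e$ is Gaussian with a variance proportional to $|v_e|^2$. We must therefore show that a zero mode has the same $|v_e|$ for all pairs. Here the determinant helps: it makes the zero mode the normal to a certain convex body at a random point, and this body is close to a ball.

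Known formulas for the hard edge now become predictions for the packing. The distribution of the lowest frequency is [20]

$$\mathrm{Prob}(x_1>x)\to e^{-x^2/8-x/2}\,[I_0(x)+I_1(x)],\tag{8}$$

where $I_0$ and $I_1$ are modified Bessel functions. For index 1 the right-hand side would be $e^{-x^2/8}$. At small $x$, the probability that $x_1\le x$ is $x^3/48$ instead of $x^2/8$.

The density of levels at the hard edge of index $\nu$ is [20,21]

$$\rho_\nu(x)=\frac x2\left[J_\nu^2(x)-J_{\nu-1}(x)J_{\nu+1}(x)\right]+\frac12J_\nu(x)\left[1-\int_0^xJ_\nu(t)\,dt\right].\tag{9}$$

Ref. [3] tested the unfolded correlation $L_2(\xi,0)$ between a level at the origin and a level at $\xi$. Setting one frequency to zero in Eq. (1) multiplies the weight of each remaining one by $\omega_i^2$, which raises the index by two. The limiting ensemble of Theorem 1 therefore has

$$L_2(\xi,0)=\frac{\rho_4(x)}{\rho_2(x)},\qquad\xi=\int_0^x\rho_2(t)\,dt,\tag{10}$$

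in place of the ratio $\rho_3/\rho_1$ for index 1.

At small $\xi$, Eq. (10) behaves as $(\xi^2/48)^{1/3}\approx0.275\,\xi^{2/3}$. The corresponding terms are $\xi/3$ for index 1 and $\pi^2\xi/6$ for the GOE. At the bin width $\xi=0.2$ of Ref. [3], these three leading terms are about $0.09$, $0.07$ and $0.33$. This suggests that the test used there separates Laguerre from GOE statistics much more easily than it separates the two indices.

The lowest frequency gives a sharper test, which needs no frequency scale. By Eq. (8), $\omega_1$ lies below a quarter of its median in about $1.4\%$ of the packings. For index 1 the figure is $4.2\%$.

## IV. Compressed packings

Simulations are performed slightly above Point J, where the contacts carry forces. We now fix the diameter $D$ and take the energy to be $\frac12\sum(D-|r_e-z|)_+^2$. Consider the nondegenerate energy minima that are isostatic, meaning that they have exactly $N+1$ overlaps $f_k=D-\ell_k>0$, where $\ell_k$ are the contact lengths. The dynamical matrix is

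$$K=A^TA-\Pi,\qquad v^T\Pi v=\sum_k\frac{f_k}{\ell_k}\left[|v_{e_k}|^2-(g_k\cdot v_{e_k})^2\right].\tag{11}$$

We measure the compression by $\Delta=\sum f_k^2/\sum f_k$, which to first order is the excess of $D$ over the jamming diameter. All minima with the same $\Delta$ are given equal weight.

By the Kac–Rice formula [22], the density of minima is the integral of $\delta(A^Tf)\det K\,1[K>0]$ over the shifts of the contacts, with $dz_k=\ell_k^{d-1}df_k\,dg_k$. The probability of having no other overlap is a constant factor.

Since $0<K\le A^TA$, the matrix $A$ has rank $N$. The delta function forces $f=t\hat f$, where $\hat f$ is the unit null vector of $A^T$, and it leaves the measure $dt/\sqrt{\det A^TA}$. We have $t=\Delta\|\hat f\|_1$ and, by the Cauchy–Binet formula, $W=\|\hat f\|_1\sqrt{\det A^TA}$. At fixed $\Delta$, the weight $W$ in Eq. (4) is therefore replaced by $wW$, where

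$$w=1[K>0]\,\frac{\det K}{\det A^TA}\prod_k(1-f_k/D)^{d-1},\qquad f_k=\Delta\|\hat f\|_1|\hat f_k|.\tag{12}$$

Both $K$ and $w$ are unchanged by reversing or permuting the rows, so the argument of Section II still applies. Because $0\le w\le1$, compression is a bounded reweighting of the ensemble at Point J. In Appendix D we use this to prove the following.

**Theorem 2.** *Take the high-dimensional limit with $m^2=8dN^2\Delta/(\pi D)$ fixed. Let $\Omega_1^2\le\Omega_2^2\le\cdots$ be the eigenvalues of $K$. For each fixed $k$, the first $k$ of the numbers $\tilde x_j=\sqrt2N\Omega_j$ converge jointly in distribution. Their limit is the $s\to\infty$ limit of the $k$ lowest points of the ensemble*

$$p(\tilde x_1,\dots,\tilde x_s)\propto\prod_{i<j}|\tilde x_i^2-\tilde x_j^2|\prod_i\frac{\tilde x_i^3}{\sqrt{\tilde x_i^2+m^2}}\,e^{-\tilde x_i^2/8s},\qquad\tilde x_i>0.\tag{13}$$

The weight in Eq. (13) has index 2 for $\tilde x\gg m$ and index 3 for $\tilde x\ll m$. The parameter $m^2$ is of the form (pressure)$\times N^2$ familiar from finite-size scaling [23]. A cubic law has also been associated with minima that are close to an instability [24]. Eq. (13) describes how such a law emerges from the spectrum at Point J.

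## V. Conclusions

We have derived Laguerre statistics for the lowest frequencies of jammed spheres in a mean-field model. The index is one larger than contact counting suggests, because a state is counted with a weight proportional to the product of its frequencies. The same weight determines how the spectrum changes under weak compression.

The limit theorems concern the Edwards measure in high dimensions, and Theorem 2 concerns isostatic minima. In low dimensions, or for states selected by a protocol, we have the bound (6) but no limiting law. We have proved nothing about spheres without random shifts. The Jacobian comes from the contact equations themselves, however, which makes it natural to compare Eqs. (8), (10) and (13) with data such as those of Ref. [3].

## Appendix A: Lowest frequency at finite size

Constants in this Appendix may depend on $n$ and $d$. By the Cauchy–Binet formula, $W\le\sqrt{N+1}\prod_k\omega_k\le C\omega_1$. In view of Eq. (4), it is enough to show that independent rows satisfy $\omega_1\le\epsilon$ with probability at most $C\epsilon^2[\log(1/\epsilon)]^{n-2}$, for every choice of pairs for which $\mathcal C$ can occur.

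Suppose that $\omega_1\le\epsilon$, with normalized mode $u$. Every $v$ within distance $\epsilon$ of the segment from $u$ to $3u/2$ has $|g_k\cdot v_{e_k}|\le C\epsilon$ for all $k$. These vectors fill a volume at least $c\epsilon^{N-1}$ of the shell $1/2\le|v|\le2$. Averaging over the directions gives

$$\mathrm{Prob}(\omega_1\le\epsilon)\le C\epsilon^{1-N}\int_{\rm shell}dv\prod_k\frac{\epsilon}{\max(|v_{e_k}|,\epsilon)}.\tag{A1}$$

Divide the shell according to the minimal spanning tree of the points $v_i$ and the order of its edge lengths $l_1\le\dots\le l_{n-1}$. On the shell, $l_{n-1}\ge c$.

Let $M_j$ be the number of contacts whose ends are connected by the first $j$ tree edges. Their rows span at most $dj$ dimensions, and on $\mathcal C$ any $N$ rows are independent. Hence $M_j\le dj$ for $j\le n-2$, while $M_0=0$ and $M_{n-1}=N+1$.

A contact whose ends are first connected at step $j$ has $|v_e|\ge l_j$. The numbers $\alpha_j=\epsilon/\max(l_j,\epsilon)$ are nonincreasing, so the integrand is at most

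$$\prod_j\alpha_j^{M_j-M_{j-1}}\le\alpha_{n-1}^{d+1}\prod_{j\le n-2}\alpha_j^d.$$

Use the edge vectors of the tree as integration variables. The longest contributes $C\epsilon^{d+1}$, and each of the others contributes $C\epsilon^d\log(1/\epsilon)$. The integral is thus at most $C\epsilon^{N+1}[\log(1/\epsilon)]^{n-2}$, which proves Proposition 2.

## Appendix B: Structure of the zero modes

We work under $\mathbf P$, with expectation $\mathbf E$. Let $b_1,\dots,b_N$ be the dual basis, defined by $a_j\cdot b_k=\delta_{jk}$, and let $\hat b_k=b_k/|b_k|$. Thus $b_k$ is the zero mode created by removing row $k$ from the square matrix. Given the other rows, $a_k$ has the law

$$|a\cdot\hat b_k|\,\mu(da)\,/\,\langle|a\cdot\hat b_k|\rangle.\tag{B1}$$

For each pair, define the quadratic form

$$q_e(v)=\tfrac{n-1}{2}|v_e|^2-|v|^2,$$

whose average over pairs is zero. We call a vector or a subspace *$\delta$-even* if $|q_e(v)|\le\delta|v|^2$ on it for all $e$.

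Let $\bar a$ denote the projection of $a$ on a subspace of dimension $s\le d$. Then $\langle|\bar a|^2\rangle=s$. Given the pair $e$, Eq. (5) shows that

$$\bar a\ \text{ has the law of }\ (1+q_e)^{1/2}\gamma,\tag{B2}$$

where $q_e$ is restricted to the subspace and $\gamma$ consists of $s$ coordinates of $\sqrt d\,g$. For $s\le2$ and $d\ge4$, the density and the fourth moment of $\gamma$ are bounded by absolute constants. In particular, a $\frac12$-even unit vector $u$ satisfies

$$\mu(|a\cdot u|\le t)\le Ct,\qquad\langle|a\cdot u|\rangle\ge c.\tag{B3}$$

**Lemma 1.** *For each $\delta>0$ there are $C,c>0$ such that, if $d\ge C\log n$, the vector $b_1$ is $\delta$-even with probability at least $1-e^{-cd}$.*

*Proof.* Consider the convex body

$$Z=\Big\{y\in\mathcal H:\ y_i=\frac1n\sum_{j\ne i}w_{ij},\quad w_{ij}=-w_{ji}\in\mathbb R^d,\quad|w_{ij}|\le1\Big\}.$$

Its support function is $h(v)=n^{-1}\sum_e|v_e|$, which is proportional to $\langle|a\cdot v|\rangle$. Thus $Z$ is a zonoid generated by $\mu$.

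The surface area measure $S$ of such a body is proportional to the law of the two unit normals to $N-1$ independent samples of $\mu$, weighted by the volume that the samples span (Ref. [16], Sec. 5.3). Averaging $|\det|$ over $a_1$ multiplies this weight by a multiple of $h$. Hence $\pm\hat b_1$ has a law proportional to $h\,dS$, which is the cone-volume measure of $Z$.

We may therefore generate the direction of $b_1$ as follows. Choose $Y$ uniformly in $Z$, let $y$ be the boundary point on the ray through $Y$, and take the outward normal $v$ at $y$.

*Step 1: the points $y_i$ are almost equidistant.* Write $\mathrm{av}$ for the average over pairs, and put $\|y\|^2=\mathrm{av}|y_e|^2$. This is a multiple of the Euclidean norm on $\mathcal H$. For $y\in Z$ we have $\sum_ew_e\cdot y_e=n|y|^2=\sum_e|y_e|^2$, and so

$$\mathrm{av}|w_e-y_e|^2=\mathrm{av}|w_e|^2-\|y\|^2\le1-\|y\|^2.\tag{B4}$$

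Thus $Z$ lies in the ball $\|y\|\le1$. Conversely, the choice $w_e=y_e$ shows that $Z$ contains every $y$ with $\max_e|y_e|\le1$.

Fix a small $\eta>0$. In this step, $C$ and $c$ depend on $\eta$. For a uniform point in the ball $\|y\|\le1-\eta$, the standard tail bound for a $d$-dimensional projection [25] gives $\mathrm{Prob}(|y_e|>1)\le e^{-cd}$. When $d\ge C\log n$, the body $Z$ therefore contains half of this ball. Comparing volumes,

$$\mathrm{Prob}(\|Y\|\le1-2\eta)\le2e^{-\eta N}.\tag{B5}$$

Each $Y_e$ is log-concave, being a projection of the uniform measure on a convex body. It is also rotation invariant in $\mathbb R^d$, and its law is the same for all pairs. Such a vector has a concentrated length [26], as we now recall.

The density of $|Y_e|$ is $l^{d-1}e^{-V(l)}$, with $V$ convex and nondecreasing. Let $l_0$ be its mode. Relative to its peak value, the density at $tl_0$ is at most $e^{-(d-1)(t-1-\log t)}$ by convexity. For $t\le1$ it is at least $t^{d-1}$ by monotonicity. Hence $|Y_e|/l_0$ is within $\eta$ of 1, except with probability $e^{-cd}$.

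Take a union bound over the pairs and combine it with Eq. (B5) and $\|Y\|\le1$. This forces $l_0=1+O(\eta)$. Also, $y=tY$ with $1\le t\le1/\|Y\|$. Except with probability $e^{-cd}$, for a smaller $c$, we conclude that

$$|y_e|=1+O(\eta)\ \text{ for all }e,\qquad\mathrm{av}|w_e-y_e|^2\le4\eta.\tag{B6}$$

The rest of the proof is deterministic, and all the implied constants are absolute.

*Step 2: most of the $v_j$ follow the $y_j$.* Since $v$ is a normal at $y$, we have $v\cdot y=h(v)$, and therefore $v_e=|v_e|w_e$ for every pair. Put $\epsilon=\eta^{1/4}$, and call a pair good if $|w_e-y_e|\le\epsilon$. By Eq. (B6), the fraction of bad pairs is at most $4\epsilon^2$.

By averaging, there is a good pair $(p,q)$ such that at most $12\epsilon^2n$ spheres form a bad pair with $p$ or $q$. Let $J$ be the set of the remaining spheres, including $p$ and $q$, and let $\lambda=|v_{qp}|$. For any other $j\in J$, the identities $v_{jp}-v_{jq}=v_{qp}$ and $y_{jp}-y_{jq}=y_{qp}$ give

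$$(|v_{jp}|-\lambda)\,y_{jp}-(|v_{jq}|-\lambda)\,y_{jq}=O(\epsilon)\,(|v_{jp}|+|v_{jq}|+\lambda).$$

The vectors $y_{jp}$ and $y_{jq}$ are nearly of unit length and nearly at $60^\circ$, so $|v_{jp}|=\lambda(1+O(\epsilon))$. After translating all the $v_j$ by a common vector,

$$v_j=\lambda\,(y_j+O(\epsilon)),\qquad j\in J.\tag{B7}$$

If $J$ contains every sphere, then $\lambda>0$ and $v$ is $O(\epsilon)$-even.

*Step 3: the remaining spheres.* Otherwise $1/n\le12\epsilon^2$. Eq. (B6) and $\sum y_i=0$ then give $y_i\cdot y_j=\frac12\delta_{ij}+O(\epsilon^2)$.

Suppose that $\lambda=0$, and choose $i$ with $v_i\neq0$. Then $w_{ij}=v_i/|v_i|$ for all $j\in J$. This gives $|y_i|=1-O(\epsilon^2)$, a contradiction. We may therefore scale $v$ so that $\lambda=1$.

Fix any $i$ and put $L^2=|v_i|^2+\frac12$. The Gram matrix of the $y_j$ has norm $O(\epsilon^2n)$, so $|v_i\cdot y_j|\le\sqrt\epsilon\,|v_i|$ for all but a fraction $O(\epsilon)$ of the $j$. For those of them in $J\setminus\{i\}$,

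$$w_{ij}=\frac{v_i-v_j}{|v_i-v_j|}=\frac{v_i-y_j}{L}+O(\sqrt\epsilon).$$

Averaging over $j$ gives $y_i=v_i/L+O(\sqrt\epsilon)$. Since $|y_i|^2=\frac12+O(\epsilon^2)$ and $|v_i|^2/L^2=1-1/(2L^2)$, we obtain $L=1+O(\sqrt\epsilon)$. Hence $v_i=y_i+O(\sqrt\epsilon)$ for every $i$.

Thus $v$ is $O(\eta^{1/8})$-even. Choosing $\eta$ small proves the lemma. ∎

**Lemma 2.** *The statement of Lemma 1 also holds for the plane spanned by $b_1$ and $b_2$.*

*Proof.* Condition on $a_3,\dots,a_N$, which fixes the plane. Let $\delta'\le\frac12$, and suppose that $b_1$ is $\delta'$-even with conditional probability at least $9/10$. By Lemma 1 and Markov's inequality, this supposition fails with probability at most $10e^{-cd}$. We show that it forces the plane to be $C\delta'$-even, with $C$ absolute.

Draw $a_1$ and $a_2$, and then redraw the first row from Eq. (B1), calling it $a_1'$. The line of $b_1$ is unchanged, and $b_2$ is replaced by a vector $b_2'$ with the same law. With probability at least $7/10$, the vectors $b_1$, $b_2$ and $b_2'$ are all $\delta'$-even.

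The sine of the angle between $b_2'$ and a unit vector $u$ in the plane is $|a_1'\cdot u|/|\bar a_1'|$. Take $u=\hat b_1$ or $\hat b_2$, and suppose that both are $\frac12$-even. The event that $|a\cdot u|\le t$ or $|\bar a|\ge1/t$ has $\mu$-probability at most $Ct$, for $t\le1$. By Eq. (B3) and the Cauchy–Schwarz inequality, its probability under Eq. (B1) is at most $C\sqrt t$. Outside this event the sine is at least $t^2$. The same bound applies to the angle between $b_1$ and $b_2$.

For a small absolute $t$, there is thus a positive probability that the three lines are $\delta'$-even and pairwise separated by sines of at least $t^2$. A quadratic form on a plane is bounded by a constant times its largest absolute value on three such unit vectors. Applying this to each $q_e$ proves the claim. ∎

Let $\mathcal E_\delta$ be the event that all the planes spanned by two of the $b_j$ are $\delta$-even. In the high-dimensional limit $\log N=o(d)$, so Lemma 2 gives $\mathbf P(\mathcal E_\delta)\to1$ for each $\delta>0$. On this event, the bilinear form of $q_e$ satisfies

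$$|q_e(b_j,b_k)|\le\delta|b_j||b_k|\quad\text{for all }e,j,k.\tag{B8}$$

Expanding any $v\in\mathcal H$ as $\sum_j(a_j\cdot v)b_j$, we obtain

$$|q_e(v)|\le\delta\Big(\sum_{j=1}^N|a_j\cdot v|\,|b_j|\Big)^2.\tag{B9}$$

## Appendix C: The hard edge limit

We now prove Theorem 1. Put $\phi_j=a_0\cdot b_j$. By Cramer's rule, $\mathcal C$ is the event that all the $\phi_j$ are nonzero. This holds almost surely on $\mathcal E_{1/2}$, by Eq. (B3). Hence $\mathbf P(\mathcal C)\to1$, and the conditioning in Proposition 1 can be dropped.

*Projection on $s$ zero modes.* Fix $s$. The span $E_s$ of $b_1,\dots,b_s$ is the orthogonal complement of $a_{s+1},\dots,a_N$. Bars will denote projection on $E_s$.

Since $|b_j|=1/|a_j\cdot\hat b_j|$, Eqs. (B1) and (B3) give

$$\mathbf E\big[\,|\bar a_j||b_j|\,;\ b_j\text{ is }\tfrac12\text{-even}\,\big]\le C\sqrt s,\qquad j\le s.$$

For $v\in E_s$, the sum in Eq. (B9) is at most $|v|\sum_{j\le s}|\bar a_j||b_j|$. Therefore, for every $\delta$, the space $E_s$ is $\delta$-even with probability tending to one. By Eq. (B2), the law of $\bar a$ under $\mu$ then converges to the standard Gaussian law on $\mathbb R^s$.

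Given the last $N-s$ rows, the matrix $X$ with rows $\bar a_1,\dots,\bar a_s$ is biased by $|\det X|$. This weight is uniformly integrable, because $\langle(\det X)^2\rangle=s!$. Hence $X$ converges in law to a Gaussian matrix biased by $|\det X|$, and $\bar a_0$ converges to an independent Gaussian vector.

The bias changes $X^TX$ from a Wishart matrix with $s$ degrees of freedom to one with $s+1$. The vector $\bar a_0$ adds one more. Thus

$$\sum_{k=0}^s\bar a_k\bar a_k^T\ \Longrightarrow\ \text{the }s\times s\text{ Wishart matrix of index }2.\tag{C1}$$

The case $s=1$ also shows that $|b_1|$ and $1/|\phi_1|$ are bounded in probability.

*No row dominates.* For $j\ge2$, project on the plane of $b_1$ and $b_j$. The formula for the inverse of a $2\times2$ matrix gives $|b_j|/|b_1|=|\bar a_1|/|\bar a_j|$. Condition on the other rows, and suppose that the plane is $\frac12$-even. Using $|\det X|\le|\bar a_1||\bar a_j|$ and Eqs. (B2) and (B3), the conditional expectation satisfies

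$$\mathbf E\,\frac{|b_j|^{5/2}}{|b_1|^{5/2}}\le\frac{\langle|\bar a|^{7/2}\rangle\,\langle|\bar a|^{-3/2}\rangle}{\langle|\det X|\rangle}\le C.$$

The negative moment is finite because $\bar a$ has a bounded density in two dimensions. Also, the average of $|\phi_j|^{5/2}$ over $a_0$ is at most $C|b_j|^{5/2}$ when $b_j$ is $\frac12$-even. Write $\beta_j=(b_j,\phi_j)$. Since $|b_1|$ is bounded in probability and $\mathbf P(\mathcal E_{1/2})\to1$, the quantity

$$\Lambda=\frac1N\sum_{j=1}^N|\beta_j|^{5/2}$$

is bounded in probability.

*Sampling.* This step adapts the method of Ref. [9]. The $\beta_j$ are exchangeable. Given the unordered collection, the first $s$ of them are a uniform sample without replacement.

Let $\psi$ take values in a Euclidean space and satisfy $|\psi(\beta)|\le1+|\beta|^2$. Split $\psi$ at $|\beta|=s^{1/5}$. Bound the lower part by its variance, and the upper part by $\Lambda$. Conditionally on the collection,

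$$\mathbf E\,\Big|\frac1s\sum_{j\le s}\psi(\beta_j)-\frac1N\sum_{j\le N}\psi(\beta_j)\Big|\le C(1+\Lambda)\,s^{-1/10}.\tag{C2}$$

For $l=s$ or $N$, let $S_l$, $u_l$ and $\tau_l$ be the averages of $b_jb_j^T$, $\phi_jb_j$ and $\phi_j^2$ over $j\le l$. Define

$$H_l=S_l-\frac{u_lu_l^T}{\tau_l+1/l}.$$

The Sherman–Morrison formula gives

$$H_N=\frac1N\Big(\sum_{k=0}^Na_ka_k^T\Big)^{-1},\qquad H_s=\frac1s\Big(\sum_{k=0}^s\bar a_k\bar a_k^T\Big)^{-1},\tag{C3}$$

where $H_s$ acts on $E_s$ and vanishes on its complement.

The quantities $\operatorname{tr}S_N$, $|u_N|$ and $\tau_N$ are at most $\Lambda^{4/5}$. Furthermore, $\tau_N\ge t^2/2$ unless at least half of the $|\phi_j|$ are below $t$. That has probability at most $2\mathbf P(|\phi_1|<t)$, so $1/\tau_N$ is bounded in probability.

Apply Eq. (C2) to $\beta\beta^T$ and to $|b|^2$. With $\|\cdot\|_F$ the Frobenius norm, we obtain for every $t>0$

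$$\lim_{s\to\infty}\limsup_{d\to\infty}\mathbf P\big(\|H_N-H_s\|_F+|\operatorname{tr}(H_N-H_s)|>t\big)=0.\tag{C4}$$

By Proposition 1, the eigenvalues of $H_N$ are $4/x_k^2$. By Eq. (C1), the nonzero eigenvalues of $H_s$ converge to $4/(2\sqrt s\,\omega_k)^2$, where the $\omega_k$ follow Eq. (1) with size $s$ and index 2. Weyl's inequality and Eq. (C4), followed by $s\to\infty$, prove part (a).

For part (b), the normalized $k$th mode has $\sum_j(a_j\cdot v)^2\le x_k^2/4N$. On $\mathcal E_\delta$, Eq. (B9) and the Cauchy–Schwarz inequality give

$$\max_e|q_e(v)|\le\tfrac14\,\delta\,x_k^2\operatorname{tr}S_N.$$

Since $\delta$ is arbitrary, the left-hand side tends to zero in probability. Part (b) follows from the identity $\sum_j|v_i-v_j|^2=n|v_i|^2+1$. ∎

## Appendix D: The prestress

We prove Theorem 2 by evaluating the weight (12) under $\mathbf P$.

*The forces.* Since $a_0=\sum\phi_ja_j$, the forces are proportional to $(1,|\phi_1|,\dots,|\phi_N|)$. For fixed $s$, the limiting law of $(\phi_1,\dots,\phi_s)$ is rotation invariant, because $|\det X|$ is. A uniform unit vector in $\mathbb R^s$ has squared $\ell^1$ norm asymptotic to $2s/\pi$. Eq. (C2), applied to $|\phi|$ and $\phi^2$, therefore gives $\|\hat f\|_1^2/N\to2/\pi$ in probability.

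Now $\sum f_k=\Delta\|\hat f\|_1^2\le(N+1)\Delta$, so $\sum f_k/D=O(1/dN)$. The product in Eq. (12) thus tends to one. Moreover,

$$\zeta=\frac{2}{n-1}\sum_k\frac{f_k}{\ell_k}\quad\text{satisfies}\quad2N^2\zeta\to m^2\text{ in probability}.$$

*The prestress acts as a shift.* Put

$$G=(2N^2A^TA)^{-1}=H_N/4,\qquad T=(A^TA)^{-1/2}\,\Pi\,(A^TA)^{-1/2}\ge0.$$

The first term of $\Pi$ in Eq. (11) is $\zeta(1+Q)$, where $Q$ is a convex combination of the forms $q_e$. Hence

$$T=2N^2\zeta\,\big(G+G^{1/2}QG^{1/2}\big)-T'.$$

The matrix $T'\ge0$ comes from the second term. Its trace is at most $\sum f_k/\ell_k\to0$, since the diagonal entries of the projector $A(A^TA)^{-1}A^T$ are at most one.

Let $B$ be the matrix with columns $b_j$. Then $H_N=BRB^T/N$, where $R=1-\phi\phi^T/(1+|\phi|^2)$. Thus $H_N^{1/2}QH_N^{1/2}$ is orthogonally similar to $R^{1/2}(B^TQB/N)R^{1/2}$.

On $\mathcal E_\delta$, Eq. (B8) bounds both the Frobenius norm and the absolute trace of $B^TQB/N$ by $\delta\operatorname{tr}S_N$. Since $0\le R\le1$ and $1-R$ has rank one, the factors of $R^{1/2}$ at most double these bounds. Therefore

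$$\|T-m^2G\|_F+|\operatorname{tr}(T-m^2G)|\to0\quad\text{in probability}.\tag{D1}$$

*The limit.* In terms of the eigenvalues $\theta_i$ of $T$,

$$1[K>0]\,\frac{\det K}{\det A^TA}=e^{-\operatorname{tr}T}\prod_i\chi(\theta_i),\qquad\chi(\theta)=(1-\theta)_+e^\theta.$$

For $\theta\ge0$ we have $0\le\chi\le1$ and $|\chi'|\le e\theta$. By the Hoffman–Wielandt inequality, this expression is uniformly continuous in the Frobenius norm and the trace on bounded sets, independently of the dimension. Eq. (D1) then shows that $w-\prod_i(1-m^2/x_i^2)_+\to0$ in probability.

Since $w\le(1-\|T\|)_+$, the states with $\|T\|>1-t$ contribute at most $t$ to $\mathbf E\,w$. For the other states, Eq. (D1) shows that

$$(2N^2K)^{-1}=G^{1/2}(1-T)^{-1}G^{1/2}$$

is close in norm to $G(1-m^2G)^{-1}$, whose eigenvalues are $1/(x_i^2-m^2)$. For a bounded continuous function $F$ of the $k$ lowest frequencies, it follows that

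$$\mathbf E\,[\,wF(\tilde x)\,]-\mathbf E\Big[F\big(\sqrt{x^2-m^2}\big)\prod_i(1-m^2/x_i^2)_+\Big]\to0.$$

By Eqs. (C1) and (C4), the second expectation differs from its value in the index-2 ensemble of size $s$ by an amount that vanishes when $d\to\infty$ and then $s\to\infty$. One of these two quantities does not involve $s$, and the other does not involve $n$ or $d$. Both therefore converge, to the same limit.

For $F=1$ the limit is positive. Indeed, $x_1>2m$ has positive limiting probability by Eq. (8). On this event the product is at least $e^{-2m^2\operatorname{tr}G}$, and $\operatorname{tr}G$ is bounded in probability.

Finally, the reweighted ensemble of size $s$ has the single-level weight $(x^2-m^2)_+\,e^{-x^2/8s}dx$. The substitution $\tilde x^2=x^2-m^2$ leaves the product over pairs unchanged and gives Eq. (13). ∎
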